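\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\kk{\mathfrak k}
\def\lie{\mathfrak l}
\def\A{\mathcal A}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\tO{\widetilde O}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\begin{document}
\title{Frames and motion groups over compact character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact connected semisimple Lie group. The mapping class group of a closed surface acts ergodically on each component of the variety of $K$-characters. It also acts on the twisted cohomology bundles over this variety, among them the tangent bundle.

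Our main result is that in every genus $g\ge3$ the action on frames of these bundles is still ergodic. This gives the ergodic decomposition for every motion group $K\ltimes V$ with $V^K=0$. The invariants are characteristic numbers and, when $V$ is large compared to $g$, certain determinants. For the isometries of Euclidean $3$-space we include genus two, and show that every representation with dense image has a dense orbit.
\medskip

\noindent{\bf MSC classification:} 57K20, 37A20, 22F50
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\pi$ and mapping class group $\Mod$. Two extremes are familiar for the action of $\Mod$ on $\Hom(\pi,G)/G$. When $G$ is compact the action is ergodic on each component, while a noncompact semisimple $G$ gives open sets on which it is proper. Goldman's programme \cite{G06} is to determine the dynamics in general. This paper treats the \emph{motion groups} $G=K\ltimes V$, where $K$ is compact, connected and semisimple and $V$ is a real $K$-module without invariant vectors. The basic examples are the Euclidean groups $SO(n)\ltimes\R^n$, $n\ge3$.

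To see what is involved, consider first the simpler case $G=\R^m$. A representation is an $m$-tuple of vectors in $H^1(\Sigma,\R)$, and $\Mod$ acts through the lattice $Sp(2g,\Z)$. The cup products of the vectors are invariant. For small $m$, Moore's theorem shows that there are no other invariants; see Kapovich \cite{Ka} for $m=2$. On full frames, however, the lattice acts properly discontinuously.

For a motion group, $H^1(\Sigma,\R)$ is replaced by a bundle of twisted cohomology groups over the $K$-characters, and the lattice by a cocycle with values in a noncompact Lie group. Zariski density of this cocycle is not enough for ergodicity, since it does not exclude the behaviour of a thin discrete subgroup. We shall prove that the cocycle behaves like the whole Lie group.

\medskip
We briefly review earlier work. Ergodicity for compact groups is due to Goldman \cite{G97} for $SU(2)$ and to Pickrell and Xia \cite{PX} in general. Previte and Xia \cite{PrX} showed that an $SU(2)$-representation with dense image has a dense orbit. For $PSL(2,\R)$ see March\'e and Wolff \cite{MW} and Lin \cite{Lin}. Closest to our problem is Ghazouani's theorem \cite{Gh} that the action on ${\rm Aff}(\C)$-characters is ergodic. There the linear parts are abelian, so the Torelli group acts on each fibre separately. No such subgroup is available when $K$ is semisimple. The derivative cocycle over compact character varieties has been studied as a nonabelian Kontsevich--Zorich cocycle in \cite{FG,FGLM}.

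\medskip
Let $X$ be the space of conjugacy classes of representations $\pi\to K$ with dense image. It is the union of pieces $X_\tau$ indexed by the topological type $\tau\in\pi_1(K)$. Fix a finite set $\U$ of pairwise non-isomorphic nontrivial irreducible real $K$-modules which includes the simple ideals of the Lie algebra $\kk$. For $U\in\U$, the spaces $H^1(\pi,U_\rho)$ have a natural structure group $L_U$ of the form $Sp(2n,\R)$, $SU(p,q)$ or $SO^*(2n)$. Let $P_\tau\to X_\tau$ be the bundle of simultaneous frames for all $U\in\U$; see Section~\ref{sec:frames}. If $K$ is simple and $\U=\{\kk\}$, this is the symplectic frame bundle of $X_\tau$. Ergodicity always refers to the Lebesgue measure class. Our main result is:

\begin{introthm}\label{A}
Suppose that $g\ge3$, or that $g=2$, $K=SO(3)$ and $\U=\{\kk\}$. Then $\Mod$ acts ergodically on each $P_\tau$. A frame has a dense orbit in $P_\tau$ if and only if its base point has a dense orbit in $X_\tau$.
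\end{introthm}

The bound on the genus does not depend on $K$ or $\U$.

For $G=K\ltimes V$, let $\X_\tau(G)$ be the space of conjugacy classes of representations whose linear part $\rho$ lies in $X_\tau$. The translation part is a class $u\in H^1(\pi,V_\rho)$. Each $K$-invariant skew form $B$ on $V$ gives a \emph{characteristic number}
$$c_B=\langle B(u\cup u),[\Sigma]\rangle .$$
There is one further source of invariants. Decompose $V$ into irreducibles, and suppose that a module $U$ with $\End_K(U)=\C$ occurs at least $N=(2g-2)\dim_\C U$ times. The first $N$ components of $u$ in $H^1(\pi,U_\rho)$ then have a \emph{determinant} $\Delta_U\in\C$, defined using Reidemeister torsion.

\begin{introthm}\label{B}
Let $g\ge3$ and let $G=K\ltimes V$ with $V^K=0$. Every $\Mod$-invariant measurable function on $\X_\tau(G)$ is almost everywhere a function of the $c_B$ and the $\Delta_U$. In particular, the action is ergodic if and only if $V$ has no nonzero invariant skew form. The same holds for $g=2$ if $K=SO(3)$ and $V=(\R^3)^m$.
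\end{introthm}

\begin{introthm}\label{C}
Let $G=SO(n)\ltimes\R^n$. Then $\Mod$ acts ergodically on both spaces $\X_\tau(G)$ if $n\ge3$ and $g\ge3$, or if $n=3$ and $g\ge2$. For $n=3$ and $g\ge2$, every representation with dense image has a dense orbit in its $\X_\tau(G)$.
\end{introthm}

We do not obtain the remaining cases in genus two.

\medskip
The proof of Theorem~\ref{A} has two parts. First we show that it is enough to be able to steer frames towards one point, halving the scale at each step and correcting the frame as we go. The derivatives then stay bounded, so Lebesgue's differentiation theorem applies. The idea of choosing orbit branches which keep a frame bounded appears in work of Fakhari, Nassiri and Rajabzadeh \cite{FNR}.

Second, we find the required mapping classes near a representation which is trivial on a handle. Spare handles and generators are used in a similar spirit in \cite{DT,GM}. We push a foot of the handle along loops chosen by the Solovay--Kitaev algorithm. At every small scale, this approximates arbitrary small affine maps which respect the structure. In genus two this construction is unavailable. There we extract flows from mapping classes tangent to the identity, in the tradition of Ghys \cite{Ghys} and Nakai \cite{Na}.

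\medskip
Section~\ref{sec:frames} sets up the frame bundle. In Section~\ref{sec:motion} we deduce Theorems~\ref{B} and~\ref{C} from Theorem~\ref{A} and give examples. The steering criterion is proved in Section~\ref{sec:steer}, and is verified in Section~\ref{sec:handle} for $g\ge3$ and in Section~\ref{sec:two} for $g=2$. The Appendix recalls two known facts about dense subgroups.

\section{Character varieties and frames}\label{sec:frames}

\subsection{The base}
Write $\pi$ as the quotient of a free group $\hat\pi$ of rank $2g$ by the usual product of commutators. Call an automorphism of $\hat\pi$ \emph{admissible} if it fixes this relator. Admissible automorphisms induce mapping classes, and all mapping classes arise in this way.

The components of $\Hom(\pi,K)/K$ are indexed by $\tau\in\pi_1(K)$, the value of the relator on lifts of the generators to $\tilde K$. We use the following result.

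\begin{theorem}[\cite{PX}]\label{PX}
For $g\ge2$, the group $\Mod$ acts ergodically on each component of $\Hom(\pi,K)/K$, with respect to the symplectic measure on its smooth part.
\end{theorem}

The pairs which generate a dense subgroup of $\tilde K$ form a nonempty open set \cite{Fi}, and every element of $\tilde K$ is a commutator \cite{Go}. Hence $X_\tau$ is open and nonempty for every $\tau$ and every $g\ge2$, and so has full measure in its component. It is a manifold with tangent spaces $H^1(\pi,\kk_\rho)$. By Theorem~\ref{PX}, the translates of any nonempty open subset cover a conull, and thus dense, subset of $X_\tau$.

\subsection{Twisted cohomology}
Let $U\in\U$, with an invariant inner product, and put $D=\End_K(U)$. Thus $D$ is $\R$, $\C$ or $\mathbb H$. The cohomology of $U_\rho$ is that of the complex
\begin{equation}\label{complex}
U\longrightarrow Z^1(\hat\pi,U_\rho)=U^{2g}\longrightarrow U,
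\end{equation}
where the second map evaluates a cocycle on the relator. If $\rho$ has dense image then $H^0=H^2=0$, so $H^1(\pi,U_\rho)$ has dimension $N=(2g-2)\dim_DU$ over $D$.

Cup product gives a symplectic form $\omega$ on $H^1(\pi,U_\rho)$ with $\omega(du,v)=\omega(u,\bar dv)$ for $d\in D$. The $D$-linear automorphisms preserving $\omega$ form a group $Sp(N,\R)$, $U(p,q)$ or $SO^*(2N)$. The signature $(p,q)$ is locally constant and $\Mod$-invariant, hence constant on $X_\tau$.

When $D=\C$, fix a complex volume form on $U$. It is $K$-invariant because $K$ is semisimple. Through \eqref{complex} it determines a complex volume form $\delta$ on $H^1(\pi,U_\rho)$, the torsion.

\begin{lemma}
The form $\delta$ is preserved by admissible automorphisms.
\end{lemma}
\begin{proof}
An admissible $\varphi$ maps the complex for $\rho$ to that for $\rho\circ\varphi$, by the identity at both ends and by $u\mapsto u\circ\varphi$ in the middle. Factoring $\varphi$ into Nielsen moves shows that the middle map has determinant $\pm1$ for all $\rho\in\Hom(\hat\pi,K)$. This space is connected, and at the trivial representation the determinant is $1$ since $\varphi$ acts symplectically on homology.
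\end{proof}

We define $\Delta_U=\delta(u_1,\dots,u_N)$, where the $u_i$ are the components described in the introduction. Let $L_U$ be $Sp(N,\R)$, $SU(p,q)$ or $SO^*(2N)$ as appropriate. This group is connected, and its Lie algebra is simple since $N\ge4$ in all our cases.

\subsection{Frames}
Fix $\sigma$ with $[\sigma]\in X_\tau$ and put $W_U=H^1(\pi,U_\sigma)$. A \emph{frame} at $\rho$ is a family of $D$-linear isomorphisms $W_U\to H^1(\pi,U_\rho)$, $U\in\U$, which preserve $\omega$ and, when $D=\C$, preserve $\delta$ up to a positive factor. Let $P_\tau$ be the space of frames modulo conjugation by $K$. It is a principal bundle over $X_\tau$. Its group $L$ is the quotient of $\prod L_U$ by the finite central subgroup through which the centre of $K$ acts.

An inner automorphism of $\pi$ acts on frames as a conjugation by an element of $K$. So $\Mod$ acts on $P_\tau$, commuting with the right action of $L$.

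The tangent space $T=H^1(\pi,\kk_\sigma)$ is the sum of the $W_U$ over the simple ideals $U$ of $\kk$, so $L$ acts on $T$. Identify a neighbourhood of $[\sigma]$ with a small ball $\Omega\subset T$, by a chart whose derivative at $0$ is the identity. Identify the frames over $\Omega$ with $\Omega\times L$, so that $(0,1)$ is the identity frame. When $x$ and $\varphi x$ both lie in $\Omega$, we write
$$\varphi(x,l)=(\varphi x,\,C_\varphi(x)\,l).$$
There is a smooth $E:\overline\Omega\to GL(T)$, independent of $\varphi$, such that
\begin{equation}\label{deriv}
d\varphi(x)=E(\varphi x)\,C_\varphi(x)|_T\,E(x)^{-1}.
\end{equation}
We fix a left invariant Riemannian metric $d$ on $L$.

\section{Motion groups and examples}\label{sec:motion}

Before proving Theorem~\ref{A}, we derive its consequences.

\subsection{Proof of Theorem~\ref{B}}
Choose $\U$ to contain the constituents of $V$. Then $H^1(\pi,V_\sigma)=\bigoplus W_U^{m_U}$, where $m_U$ is the multiplicity of $U$. Applying a frame $p$ to a vector $v$ in this space gives a point $p\cdot v\in\X_\tau(G)$. (Here $v$ is taken modulo the centre of $K$.) This identifies $\X_\tau(G)$ with a bundle associated to $P_\tau$.

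Let $f$ be an invariant function on $\X_\tau(G)$. By Theorem~\ref{A} and Fubini's theorem, $f(p\cdot v)=f_0(v)$ almost everywhere, for some $f_0$. Since $(pl)\cdot v=p\cdot(lv)$, the function $f_0$ is invariant under $\prod L_U$. It remains to describe the generic orbits of $L_U$ on $W_U^m$.

The Gram matrix of $(u_1,\dots,u_m)$ consists of the numbers $\omega(du_a,u_b)$, $d\in D$. Each of these is a characteristic number, namely $c_B/2$ for
$$B(v,v')=\langle dv_a,v'_b\rangle-\langle dv'_a,v_b\rangle .$$
If $m<N$, a generic tuple is independent over $D$. By Witt's theorem, two such tuples with the same Gram matrix differ by an isometry. When $D=\C$ the span is generically nondegenerate, so we can correct the determinant of the isometry on the orthogonal complement. If $m\ge N$, the first $N$ vectors are generically a basis, and two such tuples with the same Gram matrix differ by a unique isometry. It lies in $L_U$ unless $D=\C$ and the values of $\Delta_U$ differ. This proves the first statement.

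If $V$ has no invariant skew form, then no constituent has $D=\C$, so there are no invariants at all. Conversely, let $B=\langle J\cdot,\cdot\rangle$ be a nonzero invariant skew form. The endomorphism $J$ is nonzero on $H^1(\pi,V_\rho)$, because $JV$ is a direct summand with nonzero cohomology. Thus $\omega(J\cdot,\cdot)$ is a nonzero symmetric form, and $c_B(u)=\omega(Ju,u)$ is not constant. \qed

\subsection{Proof of Theorem~\ref{C}}
For $n\ge3$, the only invariant bilinear forms on $\R^n$ are multiples of the inner product. So ergodicity follows from Theorem~\ref{B}.

Let $n=3$, and suppose that $(\rho,u)$ has dense image. Previte and Xia \cite[Theorem 1.4]{PrX} prove that, on a bordered surface of positive genus, an $SU(2)$-representation with dense image has a dense orbit among those with the same boundary classes. Apply this to a lift of $\rho$ to $\hat\pi$, with boundary value $\pm I$. It shows that $\rho$ has a dense orbit in $X_\tau$. By Theorem~\ref{A}, every frame at $\rho$ has a dense orbit. Now $u\ne0$, since the image fixes no point of $\R^3$, and the symplectic group is transitive on nonzero vectors. Hence $(\rho,u)$ has a dense orbit. \qed

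\subsection{Examples}\

\medskip
\noindent{\bf Example 1: The tangent bundle.} For $G=K\ltimes\kk$ we have $\X_\tau(G)=TX_\tau$. There are no invariant skew forms on $\kk$, so $\Mod$ is ergodic on $TX_\tau$ for all $g\ge3$.

\medskip
\noindent{\bf Example 2: A determinant.} Let $G=SU(3)\ltimes(\C^3)^{12}$. For $g\ge4$ the only invariant is a Hermitian $12\times12$ Gram matrix. For $g=3$ we have $N=12$, and $\Delta_U$ appears. Multiplying $u$ by $e^{i\theta}$ preserves the Gram matrix and multiplies $\Delta_U$ by $e^{12i\theta}$. Thus the characteristic numbers determine the ergodic components in genus four but not in genus three.

\section{Steering frames}\label{sec:steer}

We work in the coordinates $\Omega\times L$. Given $y\in T$ and small $r>0$, put
$$O_r=\{(x,l):|x-ry|<r^{3/2},\ d(l,1)<r^{1/2}\}.$$
We say that \emph{frames can be steered} if there are $y\in T$, $c\ge1$ and $r_0>0$ with the following property. For every $r\le r_0$ and every $(x,l)\in O_r$, there is $\psi\in\Mod$ such that
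\begin{itemize}
\item[(i)] $\psi(x,l)\in O_{r/2}$;
\item[(ii)] $\psi$ maps the ball $B(x,r/c)$ into $\Omega$, and $C_\psi$ is $(c/r)$-Lipschitz there.
\end{itemize}

\begin{proposition}\label{criterion}
If frames can be steered, then the conclusions of Theorem~\ref{A} hold for $P_\tau$.
\end{proposition}

Put $r_k=2^{-k}r_0$, $s_k=r_k^{5/4}$ and $B_k=B(r_ky,s_k)$. Write $O=O_{r_0}$, and let $\Omega_0$ be the ball to which $O$ projects. Given $p=(x,l)\in O$, repeated steering gives elements $\varphi_k=\psi_{k-1}\cdots\psi_0$ with
$$\varphi_kp=(x_k,l_k)\in O_{r_k}.$$
The balls $B_k$ do not depend on $p$.

\begin{lemma}\label{distortion}
There is $M$ such that, for large $k$, the map $\varphi_k$ is uniformly bi-Lipschitz on $B(x,Ms_k)$ and the image contains $B_k$. Moreover $C_{\varphi_k}\to l^{-1}$ uniformly on $B(x,Ms_k)$.
\end{lemma}
\begin{proof}
The elements $C_{\varphi_j}(x)=l_jl^{-1}$ stay in a compact set. Fix $M$, let $k$ be large, and for $x'\in B(x,Ms_k)$ put
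$$e_j(x')=C_{\varphi_j}(x)^{-1}C_{\varphi_j}(x').$$
We show by induction on $j\le k$ that $e_j$ is defined and within distance $1$ of the identity on this ball. If this holds for $j<k$, then \eqref{deriv} bounds $d\varphi_j$. Hence $|\varphi_jx'-x_j|=O(Ms_k)$, which is less than $r_j/c$. Now $e_{j+1}e_j^{-1}$ is the conjugate by $C_{\varphi_j}(x)$ of
$$C_{\psi_j}(x_j)^{-1}C_{\psi_j}(\varphi_jx').$$
By (ii), it is within $O(Ms_k/r_j)$ of the identity. The sum of these errors over $j<k$ is $O(Ms_k/r_k)=O(Mr_k^{1/4})$. This completes the induction and shows that $e_k\to1$ uniformly, which gives the last statement.

By \eqref{deriv}, on our ball $d\varphi_k$ is within $o(1)$ of $d\varphi_k(x)$, and the latter stays in a compact subset of $GL(T)$. So $\varphi_k$ is bi-Lipschitz with a constant independent of $M$ and $k$. For a suitable $M$ the image contains $B(x_k,2s_k)$, which contains $B_k$.
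\end{proof}

\noindent{\sc Proof of Proposition~\ref{criterion}.}
Let $p,p'\in O$, with associated sequences $\varphi_k,\varphi'_k$. The frame $\varphi'_kp'$ lies over $B_k$ and its $L$-coordinate tends to $1$. By Lemma~\ref{distortion}, $\varphi_k^{-1}\varphi'_kp'\to p$. Thus a closed invariant set which meets $O$ contains $O$. The same holds for each right translate $Ol$. Since $L$ is connected, a closed invariant set which meets $\Omega_0\times L$ contains it, and so equals $P_\tau$ by Theorem~\ref{PX}. Hence a frame has a dense orbit if its base point does. The converse is clear.

Now let $f$ be a bounded invariant measurable function. Convolution along the right action of $L$ with a continuous compactly supported function preserves invariance. It suffices to show that all such convolutions are constant. We may therefore assume that $|f(pl)-f(p)|\to0$ as $l\to1$, uniformly in $p$.

Almost every $x\in\Omega_0$ is a Lebesgue point of $f(\cdot,l)$ for a countable dense set of $l$, and hence for all $l$. Let $p=(x,l)\in O$ with $x$ such a point. By invariance,
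$$f(\varphi_kx',1)=f\bigl(x',C_{\varphi_k}(x')^{-1}\bigr)$$
for almost every $x'\in B(x,Ms_k)$. So Lemma~\ref{distortion} gives
$$f(p)=\lim_{k\to\infty}\frac1{{\rm vol}\,B_k}\int_{B_k}f(z,1)\,dz .$$
The right side does not depend on $p$, so $f$ is almost everywhere constant on $O$. Applying this to the right translates of $f$, and using connectedness of $L$, we see that $f$ is almost everywhere constant on $\Omega_0\times L$. The translates of this set cover almost all of $P_\tau$. \qed

\section{Behaviour near a trivial handle}\label{sec:handle}

In this section $g\ge3$. Let $F$ be the free group on the standard generators of the first $g-1$ handles, and let $\partial\in F$ be their product of commutators. Write
$$\hat\pi=F*\langle a,t\rangle,\qquad \pi=\langle F,a,t\mid \partial\,a\,t^{-1}a^{-1}t\rangle,\qquad \pi'=\langle F\mid\partial\rangle .$$
Since $g-1\ge2$, we can choose $\sigma$ of type $\tau$ with dense image and with $\sigma(a)=\sigma(t)=1$. We centre our coordinates at $\sigma$.

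\subsection{A note on constants}
We write $\tO(r^j)$ for a quantity bounded by $Cr^j(\log1/r)^C$ as $r\to0$, for some constant $C$.

Let $\A=L\ltimes T$. Call a bounded subset of $\A$ \emph{realisable} if the following holds for each $R>0$ and all sufficiently small $r$. For each $(l,b)$ in the subset there is $\psi\in\Mod$ such that, on the ball $|x|\le Rr$,
\begin{equation}\label{real}
\psi x=lx+rb+\tO(r^2),\qquad d(C_\psi(x),l)=\tO(r),\qquad \Lip C_\psi=\tO(1).
\end{equation}
The constants may depend on $R$ and on the subset, but not on $(l,b)$. By composing maps, we see that the product of two realisable sets is realisable. The main result of this section is:

\begin{proposition}\label{affine}
Some neighbourhood of the identity in $\A$ is realisable.
\end{proposition}

This implies Theorem~\ref{A} for $g\ge3$. Indeed, take $y=0$ and let $(x,l)\in O_r$. The element $(l^{-1},-l^{-1}x/r)\in\A$ is within $O(r^{1/2})$ of the identity. The corresponding $\psi$ moves $(x,l)$ to a frame $(x',l')$ with $|x'|=\tO(r^2)$ and $d(l',1)=\tO(r)$. So (i) and (ii) hold for small $r$, and Proposition~\ref{criterion} applies.

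\subsection{The splitting at $\sigma$}
From now on in this section, $U$ is the direct sum of the modules in $\U$. Put $D=\End_K(U)$, $W=H^1(\pi,U_\sigma)$ and $W'=H^1(\pi',U_\sigma)$. A cocycle on $\pi$ consists of a cocycle on $\pi'$ together with arbitrary values at $t$ and $a$. Hence
$$W=U_t\oplus W'\oplus U_a .$$
The two copies $U_t,U_a$ of $U$ are isotropic for $\omega$, dual to each other, and orthogonal to $W'$.

Giving the summands weights $1,0,-1$ grades the Lie algebra of $L$ as $\lie_{-2}\oplus\dots\oplus\lie_2$. The group $N_+=\exp(\lie_1\oplus\lie_2)$ consists of the elements of $\prod L_U$ which preserve the flag
\begin{equation}\label{flag}
0\subset U_t\subset U_t\oplus W'\subset W
\end{equation}
and act trivially on its successive quotients. Restriction to $W'$ identifies $\lie_1$ with $M=\Hom_D(W',U)$.

Let $\mathfrak p=\lie_1\oplus\lie_{-1}$ be the odd part of the grading. Then $\mathfrak p+[\mathfrak p,\mathfrak p]$ is an ideal which meets every simple factor, so it is all of $\lie$. Thus
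\begin{equation}\label{generate}
\lie_1\ \text{and}\ \lie_{-1}\ \text{generate}\ \lie,\qquad [\lie_1,\lie_1]=\lie_2 .
\end{equation}

\subsection{Pushing a foot of the handle}
The group $F*\langle a\rangle$ is the fundamental group of a surface of genus $g-1$ with one puncture, encircled by $a$, and one boundary curve $\partial a$. Let $x$ be a generator of $F$. Pushing the puncture round a suitable loop \cite[\S4.2]{FM} gives an automorphism with three properties. It fixes $\partial a$; it induces the identity on $F$ when $a$ is killed; and it sends $a$ to $sas^{-1}$, where $s$ maps to $x$ when $a$ is killed. Extend it by $t\mapsto st$. The extension fixes $t^{-1}a^{-1}t$, so it is admissible.

For any group $H$, let $\Pi_x$ be precomposition by this automorphism on $\Hom(\hat\pi,H)$. Since $F$ is free, the $\Pi_x$ define an action $w\mapsto\Pi_w$ of $F$. If $\rho(a)=1$, then $\Pi_w\rho$ agrees with $\rho$ on $F$ and on $a$, while
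\begin{equation}\label{push}
(\Pi_w\rho)(t)=\rho(w)\rho(t).
\end{equation}

For $H=K\ltimes U$ we can write $\Pi_w(\rho,u)=(\Pi_w\rho,\Lambda_w(\rho)u)$, where $\Lambda_w(\rho)$ is a $D$-linear automorphism of $U^{2g}$. Its restriction to $\kk^{2g}$ is the derivative of $\Pi_w$ on $K^{2g}$, in the right invariant trivialisation. For $k\in K$, let $\sigma_k$ be obtained from $\sigma$ by changing the value at $t$ to $k$. This is again a representation of $\pi$ with dense image, and $\Pi_w\sigma_k=\sigma_{\sigma(w)k}$.

\begin{lemma}\label{triangular}
The map $\Lambda_w=\Lambda_w(\sigma_k)$ is independent of $k$, so that $w\mapsto\Lambda_w$ is a representation of $F$. In the decomposition $U^{2g}=U_t\oplus Z^1(F,U_\sigma)\oplus U_a$,
$$\Lambda_w=\begin{pmatrix}\sigma(w)&{\rm ev}_w&*\\0&1&*\\0&0&\sigma(w)\end{pmatrix},\qquad {\rm ev}_w(u)=u(w).$$
In particular $\|\Lambda_w\|=O(1+|w|^2)$, where $|w|$ is word length.
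\end{lemma}
\begin{proof}
For a generator $x$, the new values of a cocycle on $F$ and $a$ involve only the data on $F*\langle a\rangle$. The new value at $t$ is $u(s)+\sigma(x)u(t)$. None of these involves $k$. The new value at $a$ is $u(sas^{-1})=\sigma(x)u(a)$, which gives the last row. The first two columns follow from \eqref{push} with $H=K\ltimes U$. The bound holds because there are three diagonal blocks, all isometries.
\end{proof}

Put $\theta(w)=(\sigma(w),\Lambda_w)$. The Zariski closure of $\theta(F)$ is an extension of $K$ by a unipotent group. Since $K$ is perfect, the same is true of each term of its derived series. Let $H$ be the term at which this series stabilises, and let $H_0$ be the kernel of $H\to K$. Then $H$ is connected and perfect. For large $j$, the image of the derived subgroup $F^{(j)}$ is Zariski dense in $H$, and hence dense by Lemma~\ref{dense}.

Each $n\in H_0$ is therefore a limit of matrices $\Lambda_w$ with $\sigma(w)\to1$. Such a matrix carries the cocycles and coboundaries of $\pi$ at $\sigma$ to those at $\sigma_{\sigma(w)}$, and respects $\omega$ and $\delta$. By continuity, $n$ induces an element $\bar n\in\prod L_U$. It acts trivially on the quotients of \eqref{flag}, so $\bar n\in N_+$.

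\begin{lemma}\label{onto}
The homomorphism $H_0\to N_+$, $n\mapsto\bar n$, is onto.
\end{lemma}
\begin{proof}
Realise $W'$ as a $D$-linear complement to the coboundaries in $Z^1(\pi',U_\sigma)$. Retaining the element of $K$ and the restriction to $W'$ of the middle entry of the first row defines a homomorphism from our triangular group to $K\ltimes M$.

We claim that the Zariski closure of $\theta(F)$ maps onto $K\ltimes M$. Its image projects onto $K$ and meets $M$ in a submodule $M_0$. If $M_0\ne M$, there is a nonzero $K$-map from $M$ to some $U_1\in\U$ which kills $M_0$. By Schur's lemma, this map is evaluation at some nonzero $u\in W'$ with values in $U_1$. The resulting subgroup of $K\ltimes U_1$ projects isomorphically to $K$. It is therefore compact and fixes a point of $U_1$. But it contains $(\sigma(w),u(w))$ for every $w$, so $u$ is a coboundary, a contradiction.

Since $K\ltimes M$ is perfect, $H$ also maps onto it. Thus $H_0$ maps onto $M=\lie_1$, and the lemma follows from \eqref{generate}.
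\end{proof}

\subsection{Estimates at scale $r$}
Let $\kk_t=T\cap U_t$, and let $\A_+=N_+\times\kk_t\subset\A$.

\begin{lemma}\label{plus}
Every compact subset of $\A_+$ is realisable.
\end{lemma}
\begin{proof}
By Lemma~\ref{onto}, the elements of the subset have the form $(\bar n,b)$ with $n$ in a compact subset of $H_0$. Choose $h\in H$ over $\exp(rb)\in K$ and within $O(r)$ of $n$. By Lemma~\ref{SK}, there is $w\in F$ of length $m=\tO(1)$ with $\theta(w)$ within $r^2$ of $h$. Thus
\begin{equation}\label{word}
\sigma(w)=\exp\bigl(rb+O(r^2)\bigr),\qquad \Lambda_w=n+O(r).
\end{equation}

We estimate $\Lambda_w(\rho)$ for $\rho$ in a ball of radius $O(r)$ about $\sigma$ in $K^{2g}$. It is a product of $m$ factors, each a smooth function of the corresponding point on the orbit of $\rho$. By Lemma~\ref{triangular}, at $\rho=\sigma$ every product of consecutive factors has norm at most some $A=\tO(1)$, with $A\ge1$. If each factor is changed by at most $\epsilon$, expanding shows that these products have norm at most $A(1+A\epsilon)^m$.

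Suppose inductively that the first $j$ partial compositions have derivative at most $2A$ on the ball. Then the first $j+1$ factors are changed by $\epsilon=O(Ar)$, and $A(1+A\epsilon)^m\le2A$ for small $r$. So the induction continues, and all the products have norm at most $2A$ throughout the ball. The product rule now gives
$$\Lip\Lambda_w(\cdot)=O(mA^3)=\tO(1).$$

Together with \eqref{word}, this shows that $\Lambda_w(\rho)=n+\tO(r)$ on the ball. Since $\Lambda_w(\rho)$ contains the derivative of $\Pi_w$, for $v\in\kk^{2g}$ with $|v|=O(r)$ we get
$$\Pi_w\bigl(\exp(v)\,\sigma\bigr)=\exp\bigl(nv+rb+\tO(r^2)\bigr)\,\sigma .$$
To pass to $\Omega\times L$, we compose on both sides with fixed smooth maps. These are a local section of the projection from representations to $\Omega$, the projection itself, and the corresponding maps between cocycles and $W$. At $\sigma$ they induce the identity on cohomology. This gives \eqref{real} for the mapping class $\Pi_w$.
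\end{proof}

\noindent{\sc Proof of Proposition~\ref{affine}.}
There is an admissible automorphism which fixes $F$, preserves $\langle a,t\rangle$, and exchanges the homology classes of $a$ and $t$ up to sign. It fixes $\sigma$, and acts on $W$ by an element $S$ which exchanges $U_a$ and $U_t$. By Taylor's theorem, $\{S,S^{-1}\}$ is realisable. Hence so is every compact subset of $\A_-=S\A_+S^{-1}$.

By \eqref{generate}, the Lie algebra generated by those of $\A_+$ and $\A_-$ contains $\lie$. It also contains $\kk_t$, which meets each of the irreducible summands $W_U$ of $T$. So it is the whole Lie algebra of $\A$. Therefore some neighbourhood of the identity lies in a finite product of compact subsets of $\A_+$ and $\A_-$. \qed

\section{Genus two}\label{sec:two}

Let $g=2$ and $K=SO(3)$. Let $Y^\pm$ be the symplectic $6$-manifold of conjugacy classes of irreducible solutions in $SU(2)$ of
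$$[A_1,B_1][A_2,B_2]=\pm I .$$
The admissible automorphisms act on $Y^\pm$. The projection to the corresponding $X_\tau$ is an equivariant finite covering, defined on an open dense conull subset. Invariant functions and closed invariant sets of frames lift under this projection. So the proof of Proposition~\ref{criterion} applies if frames can be steered in a chart of $Y^\pm$.

Using unit quaternions, we centre the chart at
$$\sigma=({\bf i},{\bf j},{\bf j},{\bf i})\in Y^+\qquad\text{or}\qquad\sigma=({\bf i},{\bf j},1,1)\in Y^- .$$
The module $\kk_\sigma$ is the sum of the lines spanned by ${\bf i},{\bf j},{\bf k}$. On these $\pi$ acts by distinct nontrivial characters $\chi_1,\chi_2,\chi_3$ with values $\pm1$ and product $1$. Hence $T=W_1\oplus W_2\oplus W_3$, where $W_i=H^1(\pi,\chi_i)$ is a symplectic plane with coordinates $(q_i,p_i)$. We use a Darboux chart, so that $L=Sp(T)$ and $C_\varphi=d\varphi$. The admissible automorphisms which fix the homomorphism $\sigma$ form a subgroup $\Gamma$ of finite index.

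\begin{lemma}\label{linear}
The derivatives at $\sigma$ of the elements of $\Gamma$ are Zariski dense in $SL(W_1)\times SL(W_2)\times SL(W_3)$.
\end{lemma}
\begin{proof}
Each $\chi_i$ is trivial on some one-holed torus in $\Sigma$. The mapping classes supported there act on $W_i$ through $SL(2,\Z)$. So $\Gamma$ has Zariski dense projection to each factor.

There are four classes in $H_1(\Sigma,\Z/2)$ on which $\chi_i=1$ and the other two characters are $-1$. Choose one which is not Poincar\'e dual to $\chi_i$, and represent it by a simple closed curve $\gamma$. The fourth power of the twist about $\gamma$ lies in $\Gamma$. For $j\ne i$ it acts trivially on $W_j$, because $H^*(\gamma,\chi_j)=0$. On $W_i$ it acts as a transvection along the class of $\gamma$, which is nonzero because $\chi_i$ is nontrivial on $\Sigma\setminus\gamma$. Thus the Lie algebra of the Zariski closure meets each factor in a nonzero ideal.
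\end{proof}

If $\varphi\in\Gamma$ is tangent to the identity and acts nontrivially, then
$$\varphi x=x+v(x)+O(|x|^{m+1}),$$
where $v$ is a homogeneous Hamiltonian vector field of degree $m\ge2$. Call $v$ a \emph{leading field}. Let $\mathcal L$ be the real span of the homogeneous Hamiltonians of the leading fields. Taking commutators shows that $\mathcal L$ is closed under Poisson bracket.

Let $S(i,j,k)$ be the space of polynomials homogeneous of degrees $i,j,k$ in $W_1,W_2,W_3$. These are pairwise non-isomorphic irreducible modules for the group in Lemma~\ref{linear}, which preserves $\mathcal L$. So $\mathcal L$ is the sum of the $S(s)$ for $s$ in some set $I$ of triples.

\begin{lemma}\label{seed}
For $Y^+$ we have $(1,1,1)\in I$. For $Y^-$, the set $I$ contains $(2,2,0)$, $(2,0,2)$ and $(0,2,2)$.
\end{lemma}
\begin{proof}
Consider $Y^-$ first. Normalise $(A_1,B_1)$ to lie in a transversal to the conjugacy class of $({\bf i},{\bf j})$. The commutator maps this transversal diffeomorphically to a neighbourhood of $-I$. So $a=\log A_2$ and $b=\log B_2$ are local coordinates, and their components $(a_i,b_i)$ are coordinates on $W_i$. The twist about the separating curve conjugates $A_2$ and $B_2$ by their commutator. Its leading field is $([[a,b],a],[[a,b],b])$, whose Hamiltonian is a nonzero multiple of
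$$\sum_{i<j}(a_ib_j-a_jb_i)^2 .$$
This has the three required components.

On $Y^+$, let $\xi_1,\xi_2,\xi_3$ be the traces of $A_1,B_1,A_1B_1$. They vanish at $\sigma$, and $d\xi_i$ is a linear function on $W_i$. It is nonzero, because the commutator map is a submersion at $(A_2,B_2)$, so that $(A_1,B_1)$ can be varied freely. We may therefore take $q_i=d\xi_i$.

Let $\alpha$ replace $B_1$ by $B_1A_1^4$, and let $\beta$ replace $A_1$ by $A_1B_1^4$. Write $A_1=\exp(\vartheta\nu)$, with $\nu$ a unit imaginary quaternion and $\vartheta$ near $\pi/2$. By \cite{G86}, the Hamiltonian flow of $\vartheta$ is $B_1\mapsto B_1\exp(s\nu)$, up to a constant change of speed. Since $A_1^4=\exp((4\vartheta-2\pi)\nu)$, the map $\alpha$ is the time-one map of a Hamiltonian $h=\kappa\xi_1^2+O(\xi_1^4)$ with $\kappa\ne0$.

The traces $z_n$ of $A_1B_1^n$ satisfy $z_{n+1}=\xi_2z_n-z_{n-1}$. This gives $\xi_1\circ\beta=z_4=\xi_1-2\xi_2\xi_3+O(|x|^3)$, and so
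$$h\circ\beta-h=-4\kappa\,q_1q_2q_3+O(|x|^4).$$
Let $\alpha_s$ be the flow of $h$. Then $\alpha^{-1}\beta^{-1}\alpha\beta$ is the time-one map of the time-dependent Hamiltonian $(h\circ\beta-h)\circ\alpha_s$. The linear part of $\alpha_s$ preserves each $q_i$. Hence this commutator is tangent to the identity, with leading Hamiltonian $-4\kappa\,q_1q_2q_3$.
\end{proof}

\begin{lemma}\label{span}
The lifts of the leading fields to $T\times Sp(T)$ span the tangent space at every frame over the region $q_1,q_2,q_3>0$.
\end{lemma}
\begin{proof}
If $i,i'\ge1$, the bracket of $q_1^iq_2^jq_3^k$ with $p_1^{i'}q_2^{j'}q_3^{k'}$ is nonzero. So if $s,s'\in I$ have positive first entries, then $s+s'-(2,0,0)\in I$. The same holds in the other two positions.

For $Y^+$, we can thus add $(-1,1,1)$ and then $(1,-1,1)$ to any positive triple in $I$, increasing its last entry by $2$. By symmetry, $I$ contains all triples of odd positive integers. For $Y^-$, the same rule gives $(2,2,2)$, and then all triples of even positive integers.

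In either case $\mathcal L$ contains $(q_1q_2q_3)^e f$, where $e=1$ or $2$ is fixed and $f$ is any polynomial in the functions $q_i^2$ and $q_ip_i$. These six functions are coordinates on our region. So the elements of $\mathcal L$ have arbitrary $2$-jets at any point of the region, which is the assertion.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{A} for $g=2$.}
Suppose that $\varphi$ has leading field $v$, of degree $m$. On compact sets, and with all derivatives,
$$r^{-1}\varphi(rx)=x+r^{m-1}\bigl(v(x)+O(r)\bigr).$$
By the usual estimate for Euler's method, the $\lfloor sr^{1-m}\rfloor$-th power of this rescaled map is within $O(r)$ in $C^2$ of the time-$s$ flow of $v$. This is uniform on compact subsets of the domain of the flow.

Fix $y$ in the region of Lemma~\ref{span}. The frames over this region form a connected manifold. By the lemma, some finite composition of flows of leading fields therefore carries $(y,1)$ to $(y/2,1)$. By the inverse function theorem, any frame near $(y,1)$ can first be carried to $(y,1)$ by short flows of a fixed finite set of leading fields. The resulting compositions are defined and uniformly bounded in $C^2$ on a fixed ball about $y$.

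Given $(x,l)\in O_r$, apply this to the frame $(x/r,l)$, and replace each flow by the corresponding power of a mapping class. Undoing the rescaling, we obtain $\psi$ with $\psi(x,l)=(x',l')$, where
$$|x'-ry/2|=O(r^2),\qquad d(l',1)=O(r).$$
Moreover $C_\psi=d\psi$ is $O(1/r)$-Lipschitz on a ball about $x$ of radius comparable to $r$. So frames can be steered, and Proposition~\ref{criterion} completes the proof. \qed

\appendix
\section{Dense subgroups}

Both lemmas are known. We include the short proofs.

\begin{lemma}\label{dense}
Let $H$ be a connected perfect real algebraic group which is an extension of a compact group by a unipotent group. Then every Zariski dense subgroup of $H$ is dense.
\end{lemma}
\begin{proof}
Let $\Delta$ be the closure of the subgroup. Its Lie algebra $\mathfrak d$ is an ideal of $\mathfrak h$, by Zariski density. The group $\Delta/\Delta^\circ$ is discrete in the amenable Lie group $H/\Delta^\circ$, so it is amenable. By the Tits alternative, its image in $GL(\mathfrak h/\mathfrak d)$ is virtually solvable. By Zariski density the image of $H$ is then solvable, and being perfect it is trivial. Thus $\mathfrak h=[\mathfrak h,\mathfrak h]\subset\mathfrak d$.
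\end{proof}

The second is the Solovay--Kitaev theorem; see \cite{DN}, and \cite{Ku} for perfect Lie groups.

\begin{lemma}\label{SK}
Let $H$ be a connected Lie group with perfect Lie algebra, and let $\theta$ map a subgroup of a finitely generated group $F$ homomorphically onto a dense subgroup of $H$. For each compact $Q\subset H$ there is $C$ such that, for small $\epsilon$, every $h\in Q$ is within $\epsilon$ of some $\theta(w)$ with $|w|\le C(\log1/\epsilon)^C$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is a neighbourhood of $1$. Choose a basis of $\mathfrak h$ consisting of $m$ brackets. Any element within $O(\epsilon)$ of $1$ is then within $O(\epsilon^{3/2})$ of a product of $m$ commutators of elements within $O(\epsilon^{1/2})$ of $1$. Moving these $2m$ elements by at most $\epsilon$ changes the product by $O(\epsilon^{3/2})$.

Suppose that words of length at most $\ell$ approximate all of $Q$ within $\epsilon$. Applying the above to the error in an approximation, we see that words of length at most $(4m+1)\ell$ approximate $Q$ within $O(\epsilon^{3/2})$. This is at most $\epsilon^{5/4}$ when $\epsilon$ is small. Density and compactness supply a first such $\epsilon$ and $\ell$, and iteration gives the result.
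\end{proof}

\begin{thebibliography}{99}
\bibitem{DN} C. Dawson and M. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. 6 (2006).
\bibitem{DT} N. Dunfield and W. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006).
\bibitem{FNR} A. Fakhari, M. Nassiri and H. Rajabzadeh, \emph{Stable local dynamics: expansion, quasi-conformality and ergodicity}, preprint (2021).
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{Fi} M. Field, \emph{Generating sets for compact semisimple Lie groups}, Proc. Amer. Math. Soc. 127 (1999).
\bibitem{FG} G. Forni and W. Goldman, \emph{Mixing flows on moduli spaces of flat bundles over surfaces}, arXiv:1707.03099.
\bibitem{FGLM} G. Forni, W. Goldman, S. Lawton and C. Matheus, \emph{Infinitesimal random dynamics of certain Veech groups on $SU(2)$-character varieties}, arXiv:2605.11298.
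\bibitem{GM} T. Gelander and Y. Minsky, \emph{The dynamics of ${\rm Aut}(F_n)$ on redundant representations}, Groups Geom. Dyn. 7 (2013).
\bibitem{Gh} S. Ghazouani, \emph{Mapping class group dynamics on ${\rm Aff}(\C)$-characters}, arXiv:1406.7489.
\bibitem{Ghys} \'E. Ghys, \emph{Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e}, Bol. Soc. Brasil. Mat. 24 (1993).
\bibitem{G86} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).
\bibitem{G97} W. Goldman, \emph{Ergodic theory on moduli spaces}, Ann. of Math. 146 (1997).
\bibitem{G06} W. Goldman, \emph{Mapping class group dynamics on surface group representations}, Proc. Sympos. Pure Math. 74 (2006), arXiv:math/0509114.
\bibitem{Go} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan 1 (1949).
\bibitem{Ka} M. Kapovich, \emph{Periods of abelian differentials and dynamics}, Contemp. Math. 744 (2020).
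\bibitem{Ku} G. Kuperberg, \emph{How hard is it to approximate the Jones polynomial?}, Theory Comput. 11 (2015).
\bibitem{Lin} Y. Lin, \emph{Goldman's ergodicity conjecture and branched developing maps}, arXiv:2611.20374.
\bibitem{MW} J. March\'e and M. Wolff, \emph{The modular action on $PSL_2(\R)$-characters in genus 2}, Duke Math. J. 165 (2016).
\bibitem{Na} I. Nakai, \emph{Separatrices for nonsolvable dynamics on $(\C,0)$}, Ann. Inst. Fourier 44 (1994).
\bibitem{PX} D. Pickrell and E. Xia, \emph{Ergodicity of mapping class group actions on representation varieties, I. Closed surfaces}, Comment. Math. Helv. 77 (2002).
\bibitem{PrX} J. Previte and E. Xia, \emph{Topological dynamics on moduli spaces II}, Trans. Amer. Math. Soc. 354 (2002), arXiv:math/9910036.
\end{thebibliography}

\end{document}
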